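\documentclass{amsart}
\usepackage{amscd}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dsg}{\mathsf D_{\mathsf{sg}}}
\newcommand{\xra}[1]{\xrightarrow{#1}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\HomMF}{\underline{\operatorname{Hom}}_{\mathrm{MF}}}
\newcommand{\ocoker}{\overline{\operatorname{coker}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
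\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\pd}{pd}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\title{Matrix factorizations over schemes via syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burke and Walker proved that, on a projective scheme, the homotopy category of matrix factorizations of a regular section of $\cO(1)$ embeds in the singularity category of the zero subscheme, with image the complexes that are perfect on the ambient scheme. We give a short proof that uses no sheaf cohomology: a morphism in the singularity category is represented by a chain map, and the map this induces on a high syzygy lifts to matrix factorizations. We also give a short, independent proof of their description of morphisms by hypercohomology. In both proofs the line bundle is arbitrary.
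\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be a nonzero element of the maximal ideal of a regular local ring $Q$, and put $R=Q/(f)$. Eisenbud \cite{Ei80} discovered that every sufficiently high syzygy of a finitely generated $R$-module is the cokernel of a square matrix $A$ over $Q$ that belongs to a \emph{matrix factorization} $AB=BA=f\cdot I$. In the form given to it by Buchweitz \cite{Bu} and Orlov \cite{Or04}, this says that taking cokernels is an equivalence
\begin{equation}\label{affine}
[MF(Q,f)]\xra{\cong}\Dsg(R):=D^b(R)/\Perf(R)
\end{equation}
from the homotopy category of matrix factorizations to the singularity category of $R$.

Now let $W$ be a section of a line bundle $\cL$ on a scheme $X$, with zero subscheme $i\colon Y\into X$. Factorizations of $W$ by maps of vector bundles, with morphisms taken up to homotopy, form a triangulated category $[MF(X,\cL,W)]_\naive$. The correct replacement for the left side of \eqref{affine} is its Verdier quotient $[MF(X,\cL,W)]$ by the locally contractible objects.

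Several global versions of \eqref{affine} are known. Polishchuk and Vaintrob \cite[Theorem 3.14]{PV} proved one for smooth stacks, and Lin and Pomerleano \cite{LP} one for smooth varieties. For singular $X$ and trivial $\cL$, Orlov \cite[Theorem 3.4]{Or12} showed that the cokernel functor remains fully faithful. Burke and Walker \cite{BW} proved full faithfulness and found the image when $X$ is projective over a Noetherian ring of finite Krull dimension and $\cL=\cO_X(1)$. Efimov and Positselski \cite[\S2]{EP} obtained the corresponding statements for absolute derived categories, on any Noetherian separated scheme with enough locally frees.

The purpose of this paper is to give simpler proofs of the two theorems of \cite{BW}. The first concerns the category $[MF(X,\cL,W)]_\bH$ whose morphisms are the degree zero hypercohomology classes of the mapping complexes.

\begin{introthm}\label{intro1}
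Let $X$ be a Noetherian scheme that admits an ample line bundle. For every line bundle $\cL$ on $X$ and every global section $W$ of $\cL$, the canonical functor
\[
[MF(X,\cL,W)]\to[MF(X,\cL,W)]_\bH
\]
is an equivalence.
\end{introthm}

The second, which is the main one, generalizes \eqref{affine}. We say that $X$ has \emph{enough locally frees} if each coherent sheaf on $X$ is a quotient of a vector bundle, and that $W$ is \emph{regular} if $W\colon\cO_X\to\cL$ is injective.

\begin{introthm}\label{intro2}
Let $X$ be a Noetherian separated scheme with enough locally frees, and let $i\colon Y\into X$ be the zero subscheme of a regular section $W$ of a line bundle $\cL$. Taking cokernels defines a fully faithful triangulated functor
\[
\ocoker\colon[MF(X,\cL,W)]\to\Dsg(Y).
\]
An object $\cC$ lies in its essential image if and only if $i_*\cC$ is perfect on $X$. In particular, $\ocoker$ is an equivalence when $X$ is regular.
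\end{introthm}

A scheme projective over a Noetherian ring has an ample line bundle and hence enough locally frees, so these statements contain Theorems 1 and 2 of \cite{BW}. In view of \cite{EP}, our contribution is the proof rather than the added generality.

The difficult part of Theorem \ref{intro2} is fullness. The proofs in \cite{PV,Or12,BW} all move a morphism from $\Dsg(Y)$ into a high $\Ext$ group on $Y$, using a vanishing theorem, and must then turn the $\Ext$ class into a map of factorizations. The proof in \cite{EP} passes through factorizations of coherent sheaves and comparison theorems for derived categories of the second kind. None of these steps is needed here. The cokernel of a factorization $\bF$ has a twisted periodic resolution. By the definition of the localizations involved, a morphism to it in $\Dsg(Y)$ is, up to an isomorphism of the source, a \emph{chain map} from a complex of vector bundles to this resolution. On $n$th syzygies the chain map gives a map of sheaves with target $\coker(\bF[-n])$. If the source is perfect on $X$ and $n$ is large, Eisenbud's construction lifts this map to factorizations, and we shift back by $n$. This is Proposition \ref{lift}. Fullness, faithfulness and the description of the image all follow formally from it.

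Section \ref{sec:def} fixes definitions, and Section \ref{sec:hyper} proves Theorem \ref{intro1}. Theorem \ref{intro2} is proved in Sections \ref{sec:coker} and \ref{sec:lift}, which do not depend on Section \ref{sec:hyper}. Remarks \ref{credit1} and \ref{credit2} record which ingredients come from earlier work.

\section{The homotopy categories of matrix factorizations}\label{sec:def}
In what follows $X$ is a Noetherian separated scheme and $W$ is a global section of a line bundle $\cL$ on $X$. A vector bundle is a locally free coherent sheaf. We abbreviate $\cG\otimes\cL^{\otimes k}$ to $\cG(k)$ and index complexes cohomologically. The definitions below are those of \cite{PV,BW}.

\begin{defn}
A \emph{matrix factorization} is a diagram of vector bundles
\[
\bE=\bigl(\cE_1\xra{e_1}\cE_0\xra{e_0}\cE_1(1)\bigr)
\]
with $e_0e_1=W$ and $e_1(1)e_0=W$. We also regard $\bE$ as a graded sheaf, with $\bE^{2k}=\cE_0(k)$ and $\bE^{2k-1}=\cE_1(k)$. The twists of $e_0$ and $e_1$ give a map $d$ of degree one with $d^2=W$.

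The \emph{mapping complex} $\HomMF(\bE,\bF)$ has in degree $n$ the sheaf of families $g=(g^p\colon\bE^p\to\bF^{p+n})$ with $g^{p+2}=g^p(1)$. Its differential is $g\mapsto dg-(-1)^ngd$. A \emph{strict morphism} is a global cycle of degree zero, that is, a pair of maps $g_1\colon\cE_1\to\cF_1$ and $g_0\colon\cE_0\to\cF_0$ commuting with $d$.
\end{defn}

(To recover the signs of \cite{BW}, multiply the components with source $\cE_1$ by $-1$.)

The category $[MF]_\naive=[MF(X,\cL,W)]_\naive$ has morphism groups $H^0\Gamma(X,\HomMF(\bE,\bF))$. It is triangulated, with shift $\bE[1]^n=\bE^{n+1}$ and cones $\cone(g)^n=\bE^{n+1}\oplus\bF^n$ whose differentials are given by the same formulas as for complexes.

\begin{defn}
A factorization is \emph{locally contractible} if its stalk at each point of $X$ is homotopy equivalent to zero. A \emph{weak equivalence} is a strict morphism with locally contractible cone, or equivalently one that is a homotopy equivalence on each stalk. The category $[MF]=[MF(X,\cL,W)]$ is the Verdier quotient of $[MF]_\naive$ by the locally contractible objects.
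\end{defn}

Thus $[MF]$ is the localization of $[MF]_\naive$ at the weak equivalences. Each of its morphisms is a fraction $gs^{-1}$, with $g$ strict and $s$ a weak equivalence. A strict morphism $g$ vanishes in $[MF]$ if and only if $gs$ is nullhomotopic for some weak equivalence $s$.

\begin{defn}
Choose a finite affine open cover $\cU$ of $X$. For a complex $\cC$ of quasi-coherent sheaves, let $\Gamma(\cU,\cC)$ be the total \v Cech complex and $\bH^*(X,\cC)$ its cohomology. The category $[MF]_\bH=[MF(X,\cL,W)]_\bH$ has the same objects as $[MF]$, and
\[
\Hom_{[MF]_\bH}(\bE,\bF)=\bH^0(X,\HomMF(\bE,\bF)),
\]
with composition given by the cup product.
\end{defn}

The augmentation $\Gamma(X,\cC)\to\Gamma(\cU,\cC)$ defines a functor $[MF]_\naive\to[MF]_\bH$. Composition with the image of a strict morphism is the map that this morphism induces on hypercohomology. Recall that $\bH^*(X,-)$ inverts quasi-isomorphisms, and that it is independent of $\cU$ up to a natural isomorphism compatible with the augmentation.

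\section{Comparison of the homotopy categories}\label{sec:hyper}
In this section we prove Theorem \ref{intro1}. The method is to write the \v Cech complex as a direct limit of Koszul complexes.

\begin{lem}\label{koszul}
Assume $X$ admits an ample line bundle, and let $\bF$ be a matrix factorization. There are strict morphisms $\bF\to\bF_1\to\bF_2\to\cdots$ such that each composite $\epsilon_j\colon\bF\to\bF_j$ is a weak equivalence, and an isomorphism
\[
\varinjlim_j\Hom_{[MF]_\naive}(\bE,\bF_j)\cong\bH^0(X,\HomMF(\bE,\bF)),
\]
natural in $\bE$, which for $\bE=\bF$ takes $\epsilon_j$ to the identity.
\end{lem}

\begin{proof}
A suitable power $\cA$ of the ample bundle has sections $x_0,\dots,x_m$ whose nonvanishing loci are affine and cover $X$. We compute hypercohomology with this cover $\cU$. For $I\subseteq\{0,\dots,m\}$ put $x_I=\prod_{a\in I}x_a$. Write the Koszul complex on $x_0^j,\dots,x_m^j$ as
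\[
\cO_X\to\cK_j^0\to\dots\to\cK_j^m,
\qquad
\cK_j^p=\bigoplus_{|I|=p+1}\cA^{\otimes j|I|}.
\]
At each point one of the $x_a$ is a unit, so $\cO_X\to\cK_j$ is a homotopy equivalence on stalks. Multiplication by $x_I$ on the $I$th summand gives chain maps $\cK_j\to\cK_{j+1}$ compatible with the maps from $\cO_X$.

Let $\bF_j=\cK_j\otimes\bF$, formed with the usual sign rule. This is a matrix factorization, and $\epsilon_j\colon\bF\to\bF_j$ is a weak equivalence because tensoring with $\bF$ preserves homotopies.

For a quasi-coherent sheaf $\cG$ and nonempty $I$, the maps $c\mapsto c/x_I^j$ identify $\varinjlim_j\Gamma(X,\cA^{\otimes j|I|}\otimes\cG)$ with the sections of $\cG$ over the nonvanishing locus of $x_I$; see \cite[Lemma II.5.14]{Ha}. For any complex $\cC$ of quasi-coherent sheaves they therefore give an isomorphism of complexes
\[
\varinjlim_j\Gamma(X,\cK_j\otimes\cC)\cong\Gamma(\cU,\cC),
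\]
compatible with the maps from $\Gamma(X,\cC)$. Take $\cC=\HomMF(\bE,\bF)$, so that $\cK_j\otimes\cC=\HomMF(\bE,\bF_j)$, and apply $H^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro1}]
Fix $\bF$ and put $h(\bE)=\bH^0(X,\HomMF(\bE,\bF))$. A weak equivalence induces a homotopy equivalence on the stalks of mapping complexes, so $h$ inverts it. As this holds for every $\bF$, weak equivalences are invertible in $[MF]_\bH$. We obtain the canonical functor $[MF]\to[MF]_\bH$, which is the identity on objects. It remains to show that the resulting natural transformation $\gamma\colon\Hom_{[MF]}(-,\bF)\to h$ is bijective.

Using Lemma \ref{koszul}, define $\psi\colon h(\bE)\to\Hom_{[MF]}(\bE,\bF)$ by sending the class of $g\colon\bE\to\bF_j$ to $\epsilon_j^{-1}g$. This is natural for strict morphisms in $\bE$, and hence for all morphisms of $[MF]$. Since $\psi\gamma(\id_\bF)=\id_\bF$, the Yoneda lemma gives $\psi\gamma=\id$. If $\epsilon_j^{-1}g=0$, then $gs$ is nullhomotopic for some weak equivalence $s$. The class of $g$ is then killed by the bijection $h(s)$, so it is zero. Thus $\psi$ is injective, and $\gamma$ is its inverse.
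\end{proof}

\begin{rem}\label{credit1}
The first paragraph of this proof and the idea of tensoring with a Koszul complex are from \cite[3.5, 4.3]{BW}. There a single sufficiently large Koszul complex is found by means of Serre vanishing and a spectral sequence. Passing to the limit, a classical device of Grothendieck \cite{EGA}, makes both unnecessary, and this is why $\cL$ need not be ample.
\end{rem}

\section{Cokernels in the singularity category}\label{sec:coker}
From now on $W$ is regular and $i\colon Y\into X$ is its zero subscheme. In this section we construct the functor $\ocoker$. The statements are known, see \cite[\S3]{PV}, \cite[\S3]{Or12} and \cite{BW}; we include their short proofs.

We regard $D^b(Y)$ as the derived category of bounded above complexes of coherent sheaves with bounded cohomology. The perfect complexes, those locally quasi-isomorphic to bounded complexes of vector bundles, form a thick subcategory $\Perf(Y)$. They are therefore exactly the objects that vanish in $\Dsg(Y)=D^b(Y)/\Perf(Y)$.

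\begin{defn}
An object $\cC$ of $D^b(Y)$ is \emph{relatively perfect} if $i_*\cC$ is perfect on $X$. For a coherent sheaf $\cM$ on $Y$ we set
\[
\pd_X\cM=\sup_{x\in Y}\pd_{\cO_{X,x}}\cM_x.
\]
\end{defn}

Since $X$ is quasi-compact, a relatively perfect sheaf has finite $\pd_X$. Since $W$ is regular, a vector bundle on $Y$ has $\pd_X\le1$. Hence perfect complexes on $Y$ are relatively perfect, and being relatively perfect is invariant under isomorphism in $\Dsg(Y)$.

Let $\bE$ be a matrix factorization. Its map $d$ is injective, because $d^2=W$ is. The complex $i^*\bE$ is acyclic: if local sections satisfy $da=Wb=d^2b$, then $a=db$. The sheaf $\coker e_1$ is killed by $W$, and so it is a sheaf on $Y$, written $\coker\bE$. The exact sequence
\begin{equation}\label{ses}
0\to\cE_1\xra{e_1}\cE_0\to i_*\coker\bE\to0
\end{equation}
shows that $\coker\bE$ is relatively perfect. The brutal truncation
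\[
T\bE=(i^*\bE)^{\le0}=\bigl(\cdots\to i^*\cE_0(-1)\to i^*\cE_1\to i^*\cE_0\bigr)
\]
is a resolution of $\coker\bE$, natural for strict morphisms. We use it to identify $\coker\bE$ with $T\bE$ in $D^b(Y)$.

\begin{lem}\label{functor}
The assignment $T$ defines a triangulated functor $[MF]_\naive\to\Dsg(Y)$. It sends $\bE$ to zero if and only if $\bE$ is locally contractible.
\end{lem}

\begin{proof}
If $g\colon\bE\to\bF$ is nullhomotopic, then $g_0=f_1s+te_0$ for some $s\colon\cE_0\to\cF_1$ and $t\colon\cE_1(1)\to\cF_0$. So $\coker g$ factors through the vector bundle $i^*\cE_1(1)$ and vanishes in $\Dsg(Y)$.

For any strict $g\colon\bE\to\bF$, the natural projections
\[
T(\bE[1])\to(T\bE)[1]
\quad\text{and}\quad
T\cone(g)\to\cone(Tg)
\]
have kernel $i^*\cE_1(1)$, placed in degree zero, and so they are isomorphisms in $\Dsg(Y)$. They identify the image of the cone triangle of $g$ with the cone triangle of $Tg$. Thus $T$ is triangulated.

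If $\bE$ is locally contractible, the stalks of $i^*\bE$ are contractible, and $\coker\bE$ is a vector bundle. Conversely, suppose that $\coker\bE$ is perfect. At a point outside $Y$ the map $e_1$ is invertible, so the stalk of $\bE$ is contractible. For $x\in Y$, put $A=\cO_{X,x}$, and trivialize $\cL_x$ so that $W$ becomes an element $w\in A$. The $A/w$-module $(\coker\bE)_x$ has finite projective dimension and is a second syzygy of itself. It is therefore free, say of rank $r$.

The stalk of \eqref{ses} is now a free resolution of $(A/w)^r$ over the local ring $A$. So it is the direct sum of the minimal resolution $w\colon A^r\to A^r$ and an isomorphism of free modules. As $e_1$ determines $e_0$, the factorization $\bE_x$ is a sum of copies of $(w,1)$ and $(1,w)$, and both of these are contractible.
\end{proof}

By the lemma, $T$ induces a triangulated functor $\ocoker\colon[MF]\to\Dsg(Y)$. Applying the lemma to cones, we also see that a strict morphism $s$ is a weak equivalence whenever $Ts$ is invertible in $\Dsg(Y)$.

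\section{Lifting morphisms from the singularity category}\label{sec:lift}
We now prove Theorem \ref{intro2}. We keep the notation of Section \ref{sec:coker} and assume in addition that $X$ has enough locally frees. By restriction, so does $Y$. Consequently every bounded above complex of coherent sheaves on $Y$ receives a quasi-isomorphism from a bounded above complex of vector bundles.

We first lift maps of sheaves.

\begin{lem}\label{sheaflift}
Let $\bF$ be a matrix factorization and $v\colon\cM\to\coker\bF$ a map of coherent sheaves on $Y$, with $\pd_X\cM\le1$. There are a strict morphism $g\colon\bE\to\bF$ and an identification $\coker\bE=\cM$ under which $\coker g=v$.
\end{lem}

\begin{proof}
Choose a vector bundle $\cE_0$ on $X$ that maps onto the fiber product of $i_*\cM$ and $\cF_0$ over $i_*\coker\bF$. This gives a surjection $\cE_0\to i_*\cM$ and a map $g_0\colon\cE_0\to\cF_0$ lifting $v$. The kernel $\cE_1$ of the surjection is a vector bundle, since $\pd_X\cM\le1$. Let $e_1\colon\cE_1\to\cE_0$ be the inclusion. By \eqref{ses} for $\bF$, the map $g_0$ restricts to $g_1\colon\cE_1\to\cF_1$.

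As $W$ kills $i_*\cM$, there is a map $e_0\colon\cE_0\to\cE_1(1)$ with $e_1(1)e_0=W$. The remaining identities $e_0e_1=W$ and $f_0g_0=g_1(1)e_0$ hold because they do so after composing with the injective maps $e_1(1)$ and $f_1(1)$, respectively.
\end{proof}

For a complex $\cP$, put $\Omega^n\cP=\coker(\cP^{-n-1}\to\cP^{-n})$. There is a chain map
\[
\pi_\cP\colon\cP\to(\Omega^n\cP)[n],
\]
natural with respect to chain maps. For a matrix factorization $\bE$ we have, naturally in $\bE$,
\begin{equation}\label{omega}
\Omega^nT\bE=\coker(\bE[-n])\qquad\text{for all }n\ge0.
\end{equation}

\begin{lem}\label{syzygy}
Let $\cP$ be a bounded above complex of vector bundles on $Y$ that is exact in degrees less than $-n_0$.
\begin{enumerate}
\item For $n\ge n_0$, the map $\pi_\cP$ is an isomorphism in $\Dsg(Y)$.
\item If $\cP$ is relatively perfect, then $\pd_X\Omega^n\cP\le1$ for $n\gg0$.
\end{enumerate}
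\end{lem}

\begin{proof}
The map $\pi_\cP$ is the projection $\cP\to\cP^{\le-n}$, whose kernel is a bounded complex of vector bundles, followed by a quasi-isomorphism. This proves (1). In case (2) it follows that $\Omega^{n_0}\cP$ is relatively perfect, and so has finite $\pd_X$. For $n\ge n_0$ the exact sequence
\[
0\to\Omega^{n+1}\cP\to\cP^{-n}\to\Omega^n\cP\to0
\]
gives $\pd_X\Omega^{n+1}\cP\le\max\{1,\ \pd_X\Omega^n\cP-1\}$, and (2) follows.
\end{proof}

The next result is the key step.

\begin{prop}\label{lift}
Let $\bF$ be a matrix factorization, $\cC$ a relatively perfect complex, and $\phi\colon\cC\to T\bF$ a morphism in $\Dsg(Y)$. There are a strict morphism $g\colon\bE\to\bF$ and an isomorphism $\theta\colon T\bE\to\cC$ in $\Dsg(Y)$ such that $Tg=\phi\theta$.
\end{prop}

\begin{proof}
Write $\phi=us^{-1}$, where $s\colon\cP\to\cC$ and $u\colon\cP\to T\bF$ are morphisms of $D^b(Y)$ and $s$ has perfect cone. Then $\cP$ is relatively perfect. The morphism $u$ is itself a fraction $\cP\leftarrow\cP'\to T\bF$ of chain maps, the first a quasi-isomorphism. Replacing $\cP$ by a resolution of $\cP'$, we may assume that $\cP$ is a bounded above complex of vector bundles and that $u$ is a chain map.

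Choose $n\ge0$ so large that both conclusions of Lemma \ref{syzygy} hold for $\cP$, and put $\cM=\Omega^n\cP$. By \eqref{omega}, the chain map $u$ induces a map of sheaves
\[
v=\Omega^nu\colon\cM\to\coker(\bF[-n]).
\]
Lift $v$ by Lemma \ref{sheaflift} and shift the result by $n$. We get a strict morphism $g\colon\bE\to\bF$ with $\Omega^nT\bE=\cM$ and $\Omega^nTg=v$. By the naturality of $\pi$, the following diagram of chain maps commutes:
\[
\begin{CD}
\cP @>{u}>> T\bF @<{Tg}<< T\bE\\
@V{\pi_\cP}VV @V{\pi_{T\bF}}VV @VV{\pi_{T\bE}}V\\
\cM[n] @>{v[n]}>> (\Omega^nT\bF)[n] @<{v[n]}<< \cM[n].
\end{CD}
\]
The vertical maps are invertible in $\Dsg(Y)$ by Lemma \ref{syzygy}(1). Set $\theta=s\,\pi_\cP^{-1}\,\pi_{T\bE}$. Then
\[
\phi\theta=u\,\pi_\cP^{-1}\,\pi_{T\bE}=\pi_{T\bF}^{-1}\,v[n]\,\pi_{T\bE}=Tg.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro2}]
The triangulated functor $\ocoker$ was constructed in Section \ref{sec:coker}. We apply Proposition \ref{lift} three times.

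\emph{The image.} Every object in the essential image is relatively perfect, by \eqref{ses}. The converse is the case $\bF=0$ of the proposition. If $X$ is regular, all objects of $D^b(X)$ are perfect, and so $\ocoker$ is essentially surjective.

\emph{Fullness.} Given $\phi\colon T\bG\to T\bF$ in $\Dsg(Y)$, apply the proposition to $(\id,\phi)\colon T\bG\to T(\bG\oplus\bF)$. We obtain a strict morphism $(s,g)\colon\bE\to\bG\oplus\bF$ with $Ts=\theta$ and $Tg=\phi\theta$. Since $\theta$ is invertible, $s$ is a weak equivalence, and $\phi=\ocoker(gs^{-1})$.

\emph{Faithfulness.} As morphisms of $[MF]$ are fractions, it suffices to show that a strict morphism $a\colon\bF\to\bF'$ with $Ta=0$ in $\Dsg(Y)$ vanishes in $[MF]$. Choose a distinguished triangle
\[
\bG\xra{b}\bF\xra{a}\bF'\to\bG[1]
\]
in $[MF]_\naive$. Since $Ta=0$, the map $Tb$ has a section $\phi\colon T\bF\to T\bG$. The proposition gives $g\colon\bE\to\bG$ with $Tg=\phi\theta$. Then $T(bg)=\theta$, so $bg$ is a weak equivalence. But $abg=0$, and hence $a=0$ in $[MF]$.
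\end{proof}

\begin{rem}\label{credit2}
The formal passage from Proposition \ref{lift} to Theorem \ref{intro2} is the criterion of Polishchuk and Vaintrob \cite[Lemmas 3.15, 3.16]{PV}, whose faithfulness argument goes back to \cite{Or04}. Lemma \ref{sheaflift} is Eisenbud's construction applied to a map; it occurs in the proof of \cite[Theorem 3.14]{PV} and in \cite[Lemma 3.1(b)]{Or12}. Lemma \ref{syzygy} is the argument used on objects in \cite[Lemma 6.7]{BW}. Over a ring, brutal truncation is treated as a triangulated functor in \cite{Bu} and \cite[Theorem 3.1]{BJO}, and the description of morphisms in the singularity category by maps of high syzygies goes back to Keller and Vossieck \cite{KV}.

The proof closest to ours is that of \cite{PV}, which obtains the lifting property for smooth $X$. It uses that $Y$ is Gorenstein and of finite cohomological dimension to represent $\phi$ by an $\Ext$ class, following \cite[Proposition 1.21]{Or04}, and then constructs the lift by induction along a resolution. The simplification made here lies in the proof of Proposition \ref{lift}. The denominator $s$ is absorbed into $\theta$ instead of being cleared, so no $\Ext$ group has to vanish. The target of $u$ is the periodic resolution itself, so \eqref{omega} replaces the induction by a shift.
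\end{rem}

\end{document}
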